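\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tch}{\theta\left[\begin{matrix}\delta\\ \epsilon\end{matrix}\right]}
\DeclareMathOperator{\Supp}{Supp}

\title{Counting torsion points on theta divisors by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using only the linear independence of characters and the dimension of a space of theta functions, we show that a theta divisor on a $g$-dimensional abelian variety misses at least $(n^2-1)^g$ of the $n$-torsion points. This gives a one-page proof of the theorem of Auffarth, Pirola and Salvati Manni, in the sharp form due to Pareschi. We also recover the case of equality.
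\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\Theta)$ be a complex principally polarized abelian variety of dimension $g\geq1$. Here $\Theta$ is any effective divisor representing the polarization, symmetric or not. Fix $n\geq2$, write $n_A$ for multiplication by $n$ on $A$ and $A[n]$ for its kernel, and set
$$\Theta(n):=\#(A[n]\cap\Theta).$$

Marcucci and Pirola \cite{MP} proved that $\Theta(2)\leq4^g-2^g$. Auffarth, Pirola and Salvati Manni \cite{APS} improved this and gave a bound for every $n$. Their proof uses the irreducible representation of the theta group, descent along isotropic subgroups, and the geometry of the maps defined by multiples of a principal polarization. They also conjectured the optimal bound for every $n$, extending a conjecture made in \cite{MP} for $n=2$.

Pareschi and Salvati Manni \cite{PS} settled the case $n=2$ by combining two theorems on multiplication of sections: Kempf's rank formula \cite{Kempf} and Koizumi's surjectivity theorem. Pareschi \cite{Par} then proved the conjecture for all $n$. He extended Kempf's formula to the semihomogeneous vector bundles of Mukai and Oprea, and applied a surjectivity criterion of Pareschi and Popa based on the Fourier--Mukai transform.

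We will need only the first properties of theta functions, which we now recall from \cite[Ch.~II, \S1]{Tata}. Write $A=\bC^g/\Lambda$, where $\Lambda=\tau\bZ^g+\bZ^g$ and $\tau$ is symmetric with positive definite imaginary part. We use the same letter for a vector and for its class in $A$. Put $\e(u):=\exp(2\pi iu)$, and for $\delta,\epsilon\in\bR^g$ consider the non-zero entire function
$$\tch(z):=\sum_{l\in\bZ^g}\e\left(\tfrac12(l+\delta)^t\tau(l+\delta)+(l+\delta)^t(z+\epsilon)\right).$$
For $\delta=\epsilon=0$ we call it $\theta$, and we let $\Theta_\tau$ be its divisor on $A$. With $\tau$ chosen compatibly with the polarization, $\Theta$ is the divisor of $\theta(z+c)$ for some $c\in\bC^g$, which we fix.

For $\lambda=\tau p+q\in\Lambda$ set $j_\lambda(z):=\e(-\frac12p^t\tau p-p^tz)$. One reads off from the series that the function with characteristics $\delta,\epsilon$ has the same zeros as $\theta(z+\tau\delta+\epsilon)$, and that
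\begin{equation}\label{period}
\tch(z+\lambda)=\e(\delta^tq-\epsilon^tp)\,j_\lambda(z)\,\tch(z).
\end{equation}
For $k\geq1$ let $R_k$ be the space of \emph{theta functions of order $k$}, that is, of entire functions with $f(z+\lambda)=j_\lambda(z)^kf(z)$ for all $\lambda\in\Lambda$. These are the Fourier series $\sum_l b_l\,\e(l^tz)$ with $b_{l+kp}=\e(l^t\tau p+\frac k2p^t\tau p)\,b_l$ for all $l,p\in\bZ^g$. One coefficient can be chosen freely in each class of $\bZ^g/k\bZ^g$, so
\begin{equation}\label{dim}
\dim R_k=k^g.
\end{equation}

Our purpose is to deduce the following directly from \eqref{period} and \eqref{dim}.

\begin{theorem}\label{main}
For every complex principally polarized abelian variety $(A,\Theta)$ of dimension $g$ and every $n\geq2$,
$$\Theta(n)\leq n^{2g}-(n^2-1)^g.$$
In particular $\Theta(2)\leq4^g-g2^{g-1}-2^g$, and $\Theta(n)\leq n^{2g}-(g+1)n^g$ for $n\geq3$.
\end{theorem}

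The last sentence is the main theorem of \cite{APS}, and the first inequality is Pareschi's. Our contribution is the proof, which runs as follows. A theta function of order $n^2$ is determined by its values on a general coset of $A[n]$. The functions divisible by a given translate of $\theta$ form a subspace of dimension $(n^2-1)^g$. That translate must therefore be non-zero at $(n^2-1)^g$ or more points of the coset.

The first step, Lemma \ref{interp}, is not new in substance. The same decomposition into characters underlies Kempf's formula and its extension in \cite{Par}, and a similar computation is made for an isotropic subgroup in \cite[\S2]{APS}. The conditions imposed on a linear system by a fibre of $n_A$ are also studied by Jiang and Pareschi \cite{JP}. The idea of completing $\Theta$ to a member of a larger linear system appears, for $|2\Theta|$, in the original argument of \cite{MP}, which was replaced in the erratum. What we add is that a general translate of $|n^2\Theta|$ gives the sharp bound at once. No surjectivity theorem for multiplication maps is needed, only the injectivity of multiplication by one non-zero function.

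Section \ref{bound} contains the whole proof of Theorem \ref{main}. Section \ref{equality} is a supplement, in which the same method determines when the bound is attained.

\section{The bound for $\Theta(n)$}\label{bound}

Let $W:=n_A(\Theta_\tau)$. This is a closed subset of $A$ of dimension $g-1$.

\begin{lemma}\label{interp}
Let $x\in\bC^g$ be such that $n^2x\notin W$. If $F\in R_{n^2}$ vanishes on $x+\frac1n\Lambda$, then $F=0$.
\end{lemma}

\begin{proof}
As $\delta$ and $\epsilon$ run through $\{0,\frac1n,\ldots,\frac{n-1}n\}^g$, the formula $\chi(\tau p+q)=\e(\delta^tq-\epsilon^tp)$ gives the $n^{2g}$ distinct characters of $\Lambda/n\Lambda$. Let $\theta_\chi$ be the theta function with the corresponding characteristics. We have $\theta_\chi(nx)\neq0$, for otherwise $nx+\tau\delta+\epsilon\in\Theta_\tau$ and so $n^2x\in W$. Since $j_{n\lambda}(nz)=j_\lambda(z)^{n^2}$, the functions $\theta_\chi(nz)$ lie in $R_{n^2}$ by \eqref{period}.

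Suppose first that $F(z)=\sum_\chi a_\chi\theta_\chi(nz)$ with $a_\chi\in\bC$. By \eqref{period}, for all $\lambda\in\Lambda$,
$$0=F\left(x+\tfrac\lambda n\right)=j_\lambda(nx)\sum_\chi a_\chi\,\theta_\chi(nx)\,\chi(\lambda).$$
Distinct characters are linearly independent, so every $a_\chi$ is zero. This shows in particular that the $n^{2g}$ functions $\theta_\chi(nz)$ are linearly independent. By \eqref{dim} they span $R_{n^2}$, so every $F$ has the form just considered.
\end{proof}

From now on put $m:=n^2-1$, and let $S\subseteq\frac1n\Lambda$ be a set of representatives for the points of $A[n]$ that are not on $\Theta$. Thus $\#S=n^{2g}-\Theta(n)$.

\begin{proposition}\label{inj}
Let $y\in\bC^g$ be such that $my+c\notin W$. Then the evaluation map
$$R_m\to\bC^S,\qquad f\mapsto(f(y+s))_{s\in S}$$
is injective.
\end{proposition}

\begin{proof}
Let $f$ be in the kernel. Put $x:=(my+c)/n^2$, so that $n^2x\notin W$, and define
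$$F(z):=\theta(z+c-x)\,f(z+y-x).$$
Since $(c-x)+m(y-x)=0$, we have
$$j_\lambda(z+c-x)\,j_\lambda(z+y-x)^m=j_\lambda(z)^{n^2},$$
and hence $F\in R_{n^2}$. For $a\in\frac1n\Lambda$,
$$F(x+a)=\theta(a+c)\,f(y+a).$$
If $a\in\Theta$, the first factor vanishes. Otherwise $a$ is congruent modulo $\Lambda$ to an element of $S$, and the second factor vanishes. Lemma \ref{interp} gives $F=0$, and since $\theta$ is a non-zero entire function, $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $W\neq A$, there is a $y$ with $my+c\notin W$. Proposition \ref{inj} and \eqref{dim} give
$$n^{2g}-\Theta(n)=\#S\geq\dim R_m=(n^2-1)^g.$$
For $n=2$ the binomial theorem gives $3^g\geq2^g+g2^{g-1}$. For $n\geq3$ we have $n^2-1\geq2n$, and so $(n^2-1)^g\geq2^gn^g\geq(g+1)n^g$.
\end{proof}

\begin{remark}
In the language of line bundles, the argument works over any algebraically closed field of characteristic prime to $n$, and for any effective divisor $E$ numerically equivalent to $k\Theta$ with $0<k<n^2$.

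Choose a translate $\Theta'$ of $\Theta$ that misses $A[n]$, and let $\cM=\cO_A(\Theta')$. The sheaf $(n_A)_*\cO_A$ is a direct sum of $n$-torsion line bundles $P_\chi$, one for each character $\chi$ of $A[n]$ \cite[\S7]{AV}. So the $\chi$-eigenspace of $H^0(n_A^*\cM)$ is the line $H^0(\cM\otimes P_\chi)$. Its generator has divisor $n_A^*(\Theta'+a)$ for some $a\in A[n]$, and this divisor misses $A[n]$ because $0\notin\Theta'+a$. The sections of $n_A^*\cM$ vanishing on $A[n]$ form an invariant subspace with no eigenvector, hence the zero space. Multiplying by an equation of $E$, we see that restriction to $A[n]\setminus E$ is injective on $H^0((n_A^*\cM)(-E))$. By Riemann--Roch \cite[\S16]{AV} this space has dimension $(n^2-k)^g$, so
$$\#(A[n]\cap E)\leq n^{2g}-(n^2-k)^g.$$
For $k=n$, the fact that $E$ does not contain $A[n]$ is a theorem of Hoshi \cite{Hoshi}.
\end{remark}

\section{The case of equality}\label{equality}

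The extremal pairs $(A,\Theta)$ were determined in \cite{PS} for $n=2$ and in \cite{Par} for all $n$. We borrow from these papers the strategy of computing the class of a determinantal divisor. There the class is found with the Fourier--Mukai transform, and $g=2$ needs a separate argument. Here the determinant is explicit and all dimensions are treated together. We write $\equiv$ for numerical equivalence, and recall that $k_A^*D\equiv k^2D$ for every divisor $D$.

\begin{proposition}\label{irr}
If $\Theta$ is irreducible and $\Theta(n)=n^{2g}-(n^2-1)^g$, then $g=1$.
\end{proposition}

\begin{proof}
By hypothesis $\#S=m^g$, so for a basis $(f_i)$ of $R_m$ we can form
$$\Delta(y):=\det\big(f_i(y+s)\big)_{i,s}.$$
This is a section of $\bigotimes_{s\in S}\cO_A(\Theta_\tau-s)^{m}$, where $\Theta_\tau-s$ denotes a translate, and it is non-zero by Proposition \ref{inj}. Its divisor $D$ satisfies $D\equiv m^{g+1}\Theta$, and in particular $D\neq0$.

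Let $\varphi:A\to A$ be the finite \'etale map $y\mapsto my+c$. Proposition \ref{inj} says that $\varphi(\Supp D)\subseteq W$. Since $W$ is irreducible of dimension $g-1$, this inclusion is an equality. Moreover, for $\lambda=\tau p+q\in\Lambda$ the operator $f(z)\mapsto\e(p^tz)f(z+\lambda/m)$ is an automorphism of $R_m$, so $\Delta(y+\lambda/m)$ and $\Delta(y)$ have the same zeros. Thus $\Supp D$ is a union of fibres of $\varphi$, and so $\Supp D=\varphi^{-1}(W)$. Regard $W$ as a reduced divisor. Then $\varphi^*W$ is reduced, and therefore $D-\varphi^*W$ is effective.

The translates $\Theta_\tau+a$ with $a\in A[n]$ are irreducible, and they are distinct because the polarization is principal. Their sum is therefore the reduced divisor $n_A^*W$. This gives $n^2W\equiv n^{2g}\Theta$, and so
$$D-\varphi^*W\equiv m^2\left(m^{g-1}-n^{2g-2}\right)\Theta.$$
The coefficient must be non-negative. As $m<n^2$, this forces $g=1$.
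\end{proof}

\begin{corollary}[{\cite[Theorem C]{Par}}]
We have $\Theta(n)=n^{2g}-(n^2-1)^g$ if and only if $A$ is a product of elliptic curves $B_1\times\cdots\times B_g$ and $\Theta=\sum_i\mathrm{pr}_i^*(z_i)$ with $z_i\in B_i[n]$.
\end{corollary}

\begin{proof}
By the decomposition theorem \cite[Theorem 4.3.1]{BL}, we can write $A=\prod_iB_i$ and $\Theta=\sum_i\mathrm{pr}_i^*\Theta_i$, where $\Theta_i$ is an irreducible divisor giving a principal polarization on $B_i$. With $g_i=\dim B_i$ we have
$$n^{2g}-\Theta(n)=\prod_i\left(n^{2g_i}-\Theta_i(n)\right).$$
By Theorem \ref{main} the $i$-th factor is at least $m^{g_i}$, so the product is $m^g$ exactly when every factor attains its bound. By Proposition \ref{irr} this requires $g_i=1$. In that case $\Theta_i$ is a point $z_i$, and the factor equals $n^2-1$ exactly when $z_i\in B_i[n]$.
\end{proof}

\end{document}
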